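\documentclass{llncs}
\usepackage{amssymb,amsmath,boxedminipage}
\usepackage[T1]{fontenc}

\newcommand{\NP}{{\sf NP}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\problemdef}[3]{\begin{center}\begin{boxedminipage}{.99\textwidth}
\textsc{#1}\\[2pt]\begin{tabular}{r p{0.8\textwidth}}
\textit{~~~~Instance:} & {#2}\\ \textit{Question:} & {#3}
\end{tabular}\end{boxedminipage}\end{center}}

\title{A Short Proof for Cycle Transversals and Their Connected Variants
on $(sP_1+P_3)$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An $H$-free graph is one in which $H$ does not occur as an induced subgraph.
Dabrowski et al.\ gave polynomial-time algorithms for {\sc Feedback Vertex Set},
{\sc Odd Cycle Transversal} and their connected variants on $(sP_1+P_3)$-free
graphs, for every fixed~$s$. We give a short proof of this theorem whose only
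external ingredient is bipartite matching. The proof allows vertex weights, and
it treats both connected variants by a single reduction to the weighted problems
without a connectivity constraint. Combined with known algorithms, this reduction
also solves the connected variants on $(sP_1+P_4)$-free graphs, a case that
Dabrowski et al.\ left open.
\end{abstract}

\section{Introduction}\label{s-intro}

A set $S$ of vertices of a graph $G$ is a \emph{feedback vertex set} if $G-S$ is
a forest, and an \emph{odd cycle transversal} if $G-S$ is bipartite. We use the
word \emph{transversal} for either notion. Given $G$ and a positive integer $k$,
the problems {\sc Feedback Vertex Set} and {\sc Odd Cycle Transversal} ask for a
transversal of the respective kind with at most $k$ vertices. In {\sc Connected
Feedback Vertex Set} and {\sc Connected Odd Cycle Transversal}, the transversal
must also induce a connected subgraph.

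We consider these four problems on \emph{$H$-free} graphs, that is, graphs
without an induced copy of a fixed graph $H$. We write $P_r$ for the $r$-vertex
path, $G+H$ for a disjoint union, and $sG$ for $s$ disjoint copies of $G$.

\subsection{The Graph $H$ Contains a Cycle or Claw}

If $H$ has a cycle or an induced claw $K_{1,3}$, then all four problems are
\NP-complete on $H$-free graphs; see~\cite{CHJMP18} and \cite[Table~1]{DFJPPR}.
This leaves the \emph{linear forests}, whose components are paths.

\subsection{The Graph $H$ Is a Linear Forest}

Chiarelli et al.~\cite{CHJMP18} solved the four problems in polynomial time for
$H=sP_2$. The main result of Dabrowski, Feghali, Johnson, Paesani, Paulusma and
Rz\k{a}\.{z}ewski~\cite{DFJPPR} does the same for $H=sP_1+P_3$. Their proof uses
three structural lemmas, induction on $s$, and algorithms for {\sc Vertex Cover}
on $(sP_1+P_6)$-free graphs~\cite{GKPP22} and for an extension version of
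{\sc Connected Vertex Cover} on $(sP_1+P_5)$-free graphs~\cite{JPP20}. Each of the
four problems has its own case analysis, and most of the work goes into the two
connected variants. The same paper handles $H=P_4$, and shows that {\sc Odd Cycle
Transversal} and its connected variant are \NP-complete on $(P_2+P_5,P_6)$-free
graphs.

The results without a connectivity constraint have since been generalized; see
Table~\ref{t-table}. The later proofs for {\sc Feedback Vertex Set} rely on a
classification of $(sP_1+P_3)$-free trees~\cite{BJPP22}, on block-cut forests and
independent set algorithms~\cite{PPR22}, or on an algorithm for graphs of bounded
mim-width~\cite{PPR22b}. For {\sc Odd Cycle Transversal}, the shortest proof we
know is that of Galby et al.~\cite{GLMN25}, who recursively construct a family of
$P_3$-free sets and then solve matching problems. For the connected variants we
know of no proof other than the original one.

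\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
{\sc Feedback Vertex Set} & $sP_3$~\cite{PPR22} & $sP_1+P_5$~\cite{PPR22}\\ \hline
{\sc Odd Cycle Transversal} & $sP_3$~\cite{GLMN25} & $sP_1+P_5$~\cite{HSSW24}\\ \hline
Both connected variants & $sP_2$~\cite{CHJMP18} &
$P_4$ and $sP_1+P_3$~\cite{DFJPPR}; $sP_1+P_4\,{*}$\\ \hline
\end{tabular}
\vspace*{2mm}
\caption{Graphs $H$ for which the problems are polynomial-time solvable on
$H$-free graphs, for every fixed $s$. The entry marked $*$ is
Theorem~\ref{t-p4}.}\label{t-table}
\end{table}

\subsection{Our Results}

Dabrowski et al.\ solve the connected variants in the following stronger form,
and so do we.

\problemdef{Connected Feedback Vertex Set Extension}{a graph $G=(V,E)$, a set
$W\subseteq V$ and a positive integer $k$.}{is $W$ contained in a connected
feedback vertex set of size at most $k$?}

\noindent
Replacing feedback vertex sets by odd cycle transversals gives {\sc Connected Odd
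Cycle Transversal Extension}. In the \emph{weighted} version of a problem, the
vertices have positive integer weights and we seek a solution of minimum total
weight. Our aim is a simple proof of the next theorem, whose unweighted case
consists of Theorems~5--8 of~\cite{DFJPPR} (arXiv numbering).

\begin{theorem}\label{t-main}
For every $s\geq 0$, the problems {\sc Feedback Vertex Set}, {\sc Odd Cycle
Transversal}, {\sc Connected Feedback Vertex Set Extension} and {\sc Connected Odd
Cycle Transversal Extension}, and their weighted versions, are polynomial-time
solvable on $(sP_1+P_3)$-free graphs.
\end{theorem}

\noindent
The whole proof is in Section~\ref{s-p3}. It has two ideas. First, the
non-neighbours of $s$ independent vertices form a disjoint union of cliques. An
optimal forest can be read off these cliques one at a time, and an optimal
bipartite subgraph is found by matching. Second, a connected transversal $S$ has a
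small connected subset $D$ with $S\subseteq N[D]$, and \emph{every} set between
$D$ and $N[D]$ is connected. Once $D$ is guessed, connectivity can therefore be
enforced by vertex weights alone. This replaces both of the long proofs
in~\cite{DFJPPR}. It also lowers the exponent of the running time, which there is
at least quadratic in $s$, to $O(s)$.

Sections~\ref{s-p4} and~\ref{s-p6} are not needed for Theorem~\ref{t-main}. They
extend the connected variants to $H=sP_1+P_4$ and shorten the hardness proof
of~\cite{DFJPPR}.

\begin{remark}
Several ingredients are due to others. The family in Lemma~\ref{l-cliques} is an
easy instance of the \emph{amiable families} of Lozin and Mosca~\cite{LM12}. The
matching step in Theorem~\ref{t-oct} is that of Galby et al.~\cite{GLMN25}, who
build on Chudnovsky, Hajebi and Spirkl~\cite{CHS24}. Guessing $s$ vertices of
small degree in the solution is an idea of Paesani, Paulusma and
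Rz\k{a}\.{z}ewski~\cite{PPR22b}, and completing a forest clique by clique occurs
in~\cite{BJPP22,DFJPPR}. Lemma~\ref{l-dom} uses the greedy argument of Duchet and
Meyniel~\cite{DM82}; similar bounds appear in~\cite{BHKP17,DFJPPR,JPP20}. Small
connected dominating sets have been used for the input graph~\cite{DFJPPR,JPP20}
and for components of the retained subgraph~\cite{HSSW24}. We use one for the
deleted set. Our contributions are the resulting reduction
(Lemma~\ref{l-reduce}) and Lemma~\ref{l-forest}, which removes all case analysis
from the forest algorithm.
\end{remark}

\section{Preliminaries}\label{s-pre}

Let $G=(V,E)$ be an $n$-vertex graph with weights $w$, and let $U\subseteq V$. We
write $w(U)$ for the total weight of $U$, $G[U]$ for the subgraph induced by $U$,
and $N(U)$ for the set of vertices outside $U$ with a neighbour in $U$. We put
$N[U]=U\cup N(U)$. The set $U$ is \emph{dominating} if $N[U]=V$ and
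\emph{connected} if $G[U]$ is connected. We regard the empty set as connected; as
$k\geq 1$, this does not affect the decision problems. We identify a component
with its vertex set. A graph is $P_3$-free exactly when its components are
cliques. A graph class is \emph{hereditary} if it is closed under taking induced
subgraphs.

Minimum-weight transversals are the complements of maximum-weight sets inducing a
forest or a bipartite graph, respectively. We use the classical fact that a
maximum-weight matching in an edge-weighted bipartite graph can be found in
polynomial time \cite[Chapter~17]{Sc03}.

\section{The Case $\mathbf{H=sP_1+P_3}$}\label{s-p3}

Since $P_3$-free graphs are $(P_1+P_3)$-free, we may assume that $s\geq 1$. Let
$G=(V,E)$ be $(sP_1+P_3)$-free. For each independent set $A$ with $|A|\leq s$,
put
\[
C_A=\begin{cases} V\setminus N(A) & \text{if } |A|=s,\\
A & \text{if } |A|<s,\end{cases}
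\]
and let $\C$ be the family of these $O(n^s)$ sets. We start with three structural
lemmas.

\begin{lemma}\label{l-cliques}
Every member of $\C$ induces a disjoint union of cliques, and every independent
set of $G$ lies in a member of $\C$.
\end{lemma}

\begin{proof}
The vertices of $A$ are isolated in $G[C_A]$. So an induced $P_3$ in $G[C_A]$
would force $|A|=s$ and form an induced $sP_1+P_3$ with $A$. An independent set
$I$ lies in $C_A$ for any $A\subseteq I$ of size $\min\{s,|I|\}$. \qed
\end{proof}

\begin{lemma}\label{l-forest}
If $G[F]$ is a forest, then there are $C\in\C$ and $K\subseteq F$ such that
$|K|\leq 3s$, $F\setminus K\subseteq C$, and each component of $G[F\setminus K]$
is joined to $K$ by at most one edge.
\end{lemma}

\begin{proof}
Start with $A=\emptyset$ and the forest $G[F]$. While $|A|<s$ and the remaining
forest is non-empty, choose a vertex of degree at most~$1$ in it, put this vertex
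in $A$, and delete it together with its remaining neighbour, if any. Then $A$ is
independent, the deleted vertices are those of $F\cap N[A]$, and at most $s$ of
them are outside $A$. If $|A|<s$, then all of $F$ was deleted. So in either case
$C=C_A$ satisfies $|F\setminus C|\leq s$.

Now start with $K=F\setminus C$. While some component $Q$ of $G[F\setminus K]$ is
joined to $K$ by two or more edges, add $Q$ to $K$. As $Q$ is a connected subset
of $C$, it is a clique by Lemma~\ref{l-cliques}. Since $G[F]$ has no cycle,
$|Q|\leq 2$ and the joining edges end in distinct components of $G[K]$. Hence each
addition lowers the number of components of $G[K]$, which is initially at
most~$s$. The process therefore stops with $|K|\leq s+2s$. \qed
\end{proof}

\begin{lemma}\label{l-dom}
Every connected $(sP_1+P_3)$-free graph has a connected dominating set of size at
most $2s+1$.
\end{lemma}

\begin{proof}
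If the graph is complete, one vertex suffices. Otherwise it has an induced path
$P$ on three vertices, and we start with $D=V(P)$. While $D$ is not dominating,
choose a vertex $v$ at distance~$2$ from $D$, and add to $D$ both $v$ and a
neighbour of $v$ in $N(D)$. This keeps $D$ connected. The chosen vertices $v$ are
pairwise non-adjacent and have no neighbour in $P$, so there are at most $s-1$ of
them. Thus $|D|\leq 3+2(s-1)$. \qed
\end{proof}

We now give the algorithms, beginning with those that ignore connectivity.

\begin{theorem}\label{t-fvs}
A minimum-weight feedback vertex set of an $(sP_1+P_3)$-free graph can be found in
polynomial time.
\end{theorem}

\begin{proof}
Consider each of the $O(n^{4s})$ pairs $(C,K)$ in which $C\in\C$ and $K$ is a set
of at most $3s$ vertices inducing a forest. The components of $G[C\setminus K]$
are cliques. In each such clique $Q$, choose a heaviest subset $L_Q$ that has at
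most two vertices and is joined to $K$ by at most one edge (the empty set
qualifies). Let
\[ F'=K\cup\bigcup_Q L_Q. \]
At most one edge joins $L_Q$ to the rest of $F'$, so no cycle of $G[F']$ meets
$L_Q$. Hence $G[F']$ is a forest. Return the complement of the heaviest set $F'$
found.

To see that this is optimal, let $F$ induce a forest of maximum weight, and take
$(C,K)$ from Lemma~\ref{l-forest}. Each $F\cap Q$ is a clique of the forest
$G[F\setminus K]$. So it has at most two vertices and, lying within one component,
is joined to $K$ by at most one edge. Hence $w(F\cap Q)\leq w(L_Q)$. The cliques
$Q$ cover $F\setminus K$, so $w(F)\leq w(F')$. \qed
\end{proof}

\begin{theorem}\label{t-oct}
A minimum-weight odd cycle transversal of an $(sP_1+P_3)$-free graph can be found
in polynomial time.
\end{theorem}

\begin{proof}
We need disjoint independent sets $X_1,X_2$ of maximum total weight. By
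Lemma~\ref{l-cliques}, it suffices to try all $O(n^{2s})$ pairs $C_1,C_2\in\C$ and
to require $X_1\subseteq C_1$ and $X_2\subseteq C_2$. Build a bipartite graph with
$V$ on one side and, on the other side, the pairs $(i,Q)$ where $i\in\{1,2\}$ and
$Q$ is a component of $G[C_i]$. Join $v$ to $(i,Q)$ by an edge of weight $w(v)$
whenever $v\in Q$. A subset of $C_i$ is independent exactly when it has at most
one vertex in each clique $Q$. So the feasible choices of $(X_1,X_2)$ correspond
to the matchings, with $X_i$ the set of vertices matched to pairs $(i,Q)$. This
correspondence preserves weight, so a maximum-weight matching gives an optimal
choice. \qed
\end{proof}

The next lemma deals with both connected variants at once.

\begin{lemma}\label{l-reduce}
Let $\mathcal G$ be a hereditary class in which every connected graph has a
connected dominating set of size at most a constant $d$. Fix either kind of
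transversal. For a weighted graph $G\in\mathcal G$ and $W\subseteq V(G)$, we can
find a minimum-weight connected transversal containing $W$, or determine that none
exists, by computing $O(n^d)$ minimum-weight transversals of graphs in
$\mathcal G$.
\end{lemma}

\begin{proof}
Consider each connected set $D$ with $|D|\leq d$ and $W\subseteq N[D]$. Raise the
weight of every vertex outside $N[D]$ to $w(V(G))+1$, and compute a transversal
$T$ of $G-(D\cup W)$ that is lightest for these weights. If $T\subseteq N[D]$,
keep the set $S_D=T\cup D\cup W$. This is a transversal of $G$ containing $W$, and
it is connected because $D\subseteq S_D\subseteq N[D]$. Return the lightest set
kept, or report that there is no solution if none was kept.

Suppose that there is a solution, and let $S$ be an optimal one. As
$G[S]\in\mathcal G$, the graph $G[S]$ has a connected dominating set $D$ of size
at most $d$ (take $D=\emptyset$ if $S=\emptyset$). Then
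$W\subseteq S\subseteq N[D]$, so the algorithm considers $D$. The set
$S\setminus(D\cup W)$ is a transversal of $G-(D\cup W)$ in which no weight was
raised, so its weight is at most $w(V(G))$. Hence $T$ contains no vertex of raised
weight, and $w(T)\leq w(S\setminus(D\cup W))$. Therefore $S_D$ is kept and
$w(S_D)\leq w(S)$. \qed
\end{proof}

\noindent
{\it Proof of Theorem~\ref{t-main}.}
Theorems~\ref{t-fvs} and~\ref{t-oct} solve the first two problems. By
Lemma~\ref{l-dom}, we may apply Lemma~\ref{l-reduce} with $d=2s+1$, which solves
the other two. For $s\geq1$, each algorithm performs $n^{O(s)}$ operations. \qed

\section{The Case $\mathbf{H=sP_1+P_4}$}\label{s-p4}

The case $s=0$ of the next theorem is from~\cite{DFJPPR}, where the cases
$s\geq 1$ are posed as an open problem. We are not aware of an earlier solution.

\begin{theorem}\label{t-p4}
For every $s\geq 0$, the weighted versions of {\sc Connected Feedback Vertex Set
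Extension} and {\sc Connected Odd Cycle Transversal Extension} are polynomial-time
solvable on $(sP_1+P_4)$-free graphs.
\end{theorem}

\begin{proof}
A $P_4$-free graph with at least two vertices is the disjoint union or the
\emph{join} of two smaller graphs, where the join adds all edges between
them~\cite{CLS81}. So a connected $P_4$-free graph is dominated by one vertex or
by two adjacent vertices. If a connected $(sP_1+P_4)$-free graph has an induced
$P_4$, we start the procedure of Lemma~\ref{l-dom} from that path and end with at
most $4+2(s-1)$ vertices. Thus Lemma~\ref{l-reduce} applies with $d=2s+2$.

It remains to solve the weighted problems without connectivity. For every fixed
$s$, polynomial-time algorithms are known on $(sP_1+P_5)$-free graphs for finding
a maximum-weight induced forest \cite[Theorem~2]{PPR22} and a maximum-weight
induced bipartite subgraph \cite[Theorem~1]{HSSW24}. \qed
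\end{proof}

\begin{remark}
For $s=0$, the usual recursion can replace the last two citations. Let $\alpha$,
$f$, $b$ and $\mu$ be the largest weights of an independent set, an induced
forest, an induced bipartite subgraph and a vertex. The first three are additive
over disjoint unions. For the join of $G_1$ and $G_2$ we have
$\alpha=\max\{\alpha_1,\alpha_2\}$, $b=\max\{b_1,b_2,\alpha_1+\alpha_2\}$ and
$f=\max\{f_1,f_2,\alpha_1+\mu_2,\mu_1+\alpha_2\}$. Indeed, a triangle-free induced
subgraph meeting both sides meets each in an independent set, and a forest cannot
have two vertices on each side.
\end{remark}

\section{The Case $\mathbf{H=P_6}$}\label{s-p6}

The construction below is a variant of the one in~\cite{DFJPPR}, in which
Poljak's subdivision takes the place of the vertex gadgets. Let $\tau$ denote the
minimum size of a vertex cover. Subdividing an edge twice increases $\tau$ by
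exactly~$1$~\cite{Po74}.

\begin{theorem}[\cite{DFJPPR}]
On graphs that are both $(P_2+P_5)$-free and $P_6$-free, {\sc Odd Cycle
Transversal} and its connected variant are \NP-complete.
\end{theorem}

\begin{proof}
Membership in \NP{} is clear. We reduce from {\sc Vertex Cover}. Let $G=(V,E)$
have $m\geq 1$ edges. Form $G'$ by subdividing every edge twice, and let $M$ be
the set of new vertices. Form $G^*$ from $G'$ by adding all edges between $V$ and
$M$ and, for each edge $e$ of $G'$, a vertex $t_e$ adjacent only to the ends
of~$e$. We claim that both problems have optimum $\tau(G)+m$ on $G^*$.

An odd cycle transversal of $G^*$ contains $t_e$ or an end of $e$, for every $e$.
Replacing each $t_e$ in it by an end of $e$ yields a vertex cover of $G'$. So the
transversal has size at least $\tau(G')=\tau(G)+m$. Conversely, extend a minimum
vertex cover of $G$ to a vertex cover $S$ of $G'$ by adding one subdivision vertex
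for each edge of $G$. The set $S$ meets both $V$ and $M$, so it is connected in
$G^*$. In $G^*-S$, the sets $V\setminus S$ and $M\setminus S$ are independent and
each $t_e$ has degree at most~$1$. Hence $G^*-S$ is bipartite, which proves the
claim.

The vertices $t_e$ are pairwise non-adjacent, and none is an inner vertex of an
induced path. So an induced $P_6$ or $P_2+P_5$ in $G^*$ would give an induced
$P_4$ or $P_1+P_3$ in $G^*[V\cup M]$. These two graphs have connected complements,
so such a copy lies inside $V$ or inside $M$. This is impossible, as $G^*[V]$ and
$G^*[M]$ are $P_3$-free. \qed
\end{proof}

\section{Conclusions}

We gave a short proof that {\sc Feedback Vertex Set}, {\sc Odd Cycle Transversal}
and their connected variants are polynomial-time solvable on $(sP_1+P_3)$-free
graphs, and we extended the connected variants to $(sP_1+P_4)$-free graphs.

For $H=P_5$ and $H=sP_3$, the weighted problems are tractable, but
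Lemma~\ref{l-reduce} no longer applies. To see this, attach a pendant vertex to
each vertex of a large clique. The resulting graph is connected and $2P_2$-free,
yet has no small dominating set. The complexity of the connected variants for
$H=P_5$ and for $H=2P_3$ would be natural to study next.

\end{document}
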